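\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{epigraph}

\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Abundance of real rational curves on K3 surfaces]
{A short proof of the abundance of real rational curves on real K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kharlamov and R\u asdeaconu determined the logarithmic growth rate of the
signed count of real rational curves on primitively polarized real $K3$
surfaces. We derive their theorem, for all values of the Euler characteristic
of the real locus at once, from a Riemann sum and one quadratic inequality.
No asymptotic formula for partitions and no theta-function identity is used.
\end{abstract}

\maketitle

\epigraph{\scriptsize\emph{``It is actually true that
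$\log p(n)\sim\pi\sqrt{2n/3}$ \dots, but we cannot prove this very simply.''}}
{\scriptsize G.~H.~Hardy, \emph{Ramanujan}, as quoted in \cite{cs1}.}

\section*{Introduction}

Counting real rational curves with Welschinger's signs \cite{w} gives a lower
bound for their number, and since the work of Itenberg, Kharlamov and Shustin
\cite{iks} such bounds have often turned out to be comparable, after taking
logarithms, with the number of complex curves. For $K3$ surfaces this
\emph{abundance} is the main result of Kharlamov and R\u asdeaconu
\cite[Theorem 2.3]{kr2}. Their proof starts from the Yau--Zaslow formula
\cite{yz,b} and its real analog \cite{kr1}. It then takes the
Hardy--Ramanujan--Uspensky asymptotics \cite{hr2,us} for partitions and for
partitions into distinct parts, and combines them through a lemma on the
coefficients of a product of two series. When the Euler characteristic of the
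real locus is positive, it calls on a theta-function identity of Gauss as well.

We show that all of these tools can be dropped. Beyond the two product
formulas, we need only calculus and the value $\sum j^{-2}=\pi^2/6$. The proof
rests on two observations. The first is that, in every case, the generating
function can be written as a product whose coefficients $f_n$ visibly increase.
The second turns the easy upper bound $\log f_n\le 2\sqrt{An}$ into an
asymptotic equality. If a single term of the increasing sequence $\log f_n$
lies well below the parabola $y=2\sqrt{Ax}$, then the \emph{whole} sequence
lies below a secant line of this parabola, and this makes the generating
function too small.

The plan of reading off $\log f_n$ from real values of the generating function
is due to Hardy and Ramanujan: the asymptotic statement in Lemma \ref{secant}
below is a special case of their Tauberian theorem \cite[Theorem A]{hr1}. We
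do not invoke that theorem, since the secant proves what we need in a few
lines. Euler's identity (\ref{euler}) and the substitution $q\mapsto -q$ both
occur in \cite{kr2}. Using them together is what makes the Gauss identity
unnecessary.

Section \ref{formulas} recalls the two product formulas and brings them to a
common shape. Section \ref{analysis} proves positivity and then the growth
theorem. The closing section extracts a remainder term and compares the
argument with other methods. The congruences and sharpness results of
\cite{kr2} are separate matters and are not discussed.

\section{The complex and real Yau--Zaslow formulas}
\label{formulas}

Consider a generic real $K3$ surface $X$ with a complete real linear system of
curves of genus $g$ and of dimension $g$; for $g\ge2$ the Picard rank is taken
to be $1$ and the class to be primitive. Write $c_g$ for the number of complex
rational curves in the system, $r_g(X)$ for the number of real ones, and $w_g$
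for the sum, over the real ones, of $-1$ raised to the number of solitary
nodes. Let $e_\CC=24$ and $e_\RR$ be the Euler characteristics of $X$ and of
its real locus. The number $e_\RR$ is even and $-18\le e_\RR\le20$, see
\cite{dk}. By \cite{yz,b} and \cite{kr1}, for each fixed $e_\RR$,
\begin{equation}
\label{yz}
\sum_{g\ge0}c_gq^g=\prod_{r\ge1}(1-q^r)^{-24},\qquad
\sum_{g\ge0}w_gq^g=\prod_{r\ge1}(1+q^r)^{-e_\RR}(1-q^{2r})^{-\frac{24-e_\RR}2}.
\end{equation}
As in \cite{kr2}, these formulas are the point of departure.

Cancelling the even factors gives Euler's identity
\begin{equation}
\label{euler}
\prod_{r\ge1}\frac1{1+q^r}=\prod_{r\ge1}\frac{1-q^r}{1-q^{2r}}
=\prod_{r\ge1}(1-q^{2r-1}).
\end{equation}
Insert it into the second formula of (\ref{yz}). Then replace $q$ by $-q$ if
$e_\RR>0$, and $q^2$ by $q$ if $e_\RR=0$. All our series now have the shape
\begin{equation}
\label{shape}
F(q)=\sum_{n\ge0}f_nq^n=\prod_{r\ge1}(1\pm q^{2r-1})^{\pm a}\,(1-q^{2r})^{-b},
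\end{equation}
where the two signs agree and $a,b\ge2$ are the integers listed below. The last
column is computed in (\ref{A}).
\begin{equation}
\label{table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{|l|c|c|c|c|c|}
\hline
\text{Case}&f_n&\text{sign}&a&b&A\\
\hline
\text{complex}&c_n&-&24&24&4\pi^2\\
e_\RR<0&w_n&-&-e_\RR&(24-e_\RR)/2&\pi^2(24-3e_\RR)/24\\
e_\RR>0&(-1)^nw_n&+&e_\RR&(24-e_\RR)/2&\pi^2\\
e_\RR=0&w_{2n}&-&12&12&2\pi^2\\
\hline
\end{array}
\end{equation}

\section{Analysis of the product}
\label{analysis}

\subsection{Positivity}

We first recover the positivity and monotonicity statements of
\cite[Theorem 2.1]{kr2}.

\begin{thm}
\label{monotone}
In each row of \textup{(\ref{table})} we have $1=f_0<f_1<f_2<\cdots$.
\end{thm}

\begin{proof}
The series $F$ is a product of factors $1+q^j$ and $(1-q^j)^{-1}$, each with
nonnegative coefficients and constant term $1$. For the sign $-$, two of these
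factors multiply to $(1-q)^{-2}$. For the sign $+$, four of them do, since
$(1+q)^2(1-q^2)^{-2}=(1-q)^{-2}$. Hence $(1-q)^2F$ has nonnegative coefficients
and constant term $1$. The differences $f_n-f_{n-1}$ are partial sums of these
coefficients, so they are at least $1$.
\end{proof}

\subsection{Asymptotics}

\begin{lemma}
\label{secant}
Let $F(q)=\sum_{n\ge0} f_nq^n$ with $1=f_0\le f_1\le\cdots$, and let $A>0$.
Suppose that $t\log F(e^{-t})$ is at most $A$ for all $t>0$ and tends to $A$ as
$t\to0$. Then $\log f_n\le2\sqrt{An}$ for all $n$, and
$\log f_n\sim2\sqrt{An}$.
\end{lemma}

\begin{proof}
From $f_ke^{-kt}\le F(e^{-t})$ we get
$\log f_k\le\inf_{t>0}\,(kt+A/t)=2\sqrt{Ak}$.

Now fix $n\ge1$ and put
$$
u=\frac{\log f_n}{2\sqrt A},\qquad v=\sqrt n,\qquad t=\frac{2\sqrt A}{u+v},
$$
so that $0\le u\le v$. We claim that
\begin{equation}
\label{line}
\log f_k\le t(k+uv)\qquad\text{for every }k\ge0.
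\end{equation}
If $u^2\le k\le v^2$, then $\log f_k\le\log f_n=t(u^2+uv)\le t(k+uv)$. For any
other $k$ we have $(\sqrt k-u)(\sqrt k-v)\ge0$, and so
$\log f_k\le 2\sqrt{Ak}=t(u+v)\sqrt k\le t(k+uv)$.

With $s=t+1/n$, inequality (\ref{line}) gives
$$
F(e^{-s})\le e^{tuv}\sum_{k\ge0}e^{-k/n}\le(n+1)\,e^{tuv}.
$$
Take logarithms and multiply by $t$:
\begin{equation}
\label{final}
t\log F(e^{-s})-t\log(n+1)\ \le\ t^2uv\ =\ A-A\Bigl(\frac{v-u}{v+u}\Bigr)^2.
\end{equation}
Let $n\to\infty$. Since $\sqrt{A/n}\le t\le2\sqrt{A/n}$, we have $s\to0$,
$t/s\to1$ and $t\log(n+1)\to0$. The left side of (\ref{final}) therefore tends
to $A$, which forces $u/v\to1$.
\end{proof}

\begin{thm}[Kharlamov--R\u asdeaconu]
\label{growth}
As $n\to\infty$, we have $\log c_n\sim4\pi\sqrt n$, and for fixed $e_\RR$:
\begin{itemize}
\item[i)] if $e_\RR<0$, then
$$
\log w_n\sim\pi\sqrt{\frac{4(e_\CC-3e_\RR)}{e_\CC}\,n}
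\sim\sqrt{\frac{e_\CC-3e_\RR}{4e_\CC}}\,\log c_n;
$$
\item[ii)] if $e_\RR>0$, then $\log|w_n|\sim2\pi\sqrt n\sim\frac12\log c_n$;
\item[iii)] if $e_\RR=0$, then
$\log w_{2n}\sim2\pi\sqrt{2n}\sim\frac12\log c_{2n}$.
\end{itemize}
\end{thm}

\begin{proof}
For $x>0$ put $\ell_\pm(x)=\pm\log(1\pm e^{-x})$. The factors of (\ref{shape})
have nonnegative coefficients, so the series and the product take the same
value at $q=e^{-t}$, $t>0$. Thus
\begin{equation}
\label{logF}
\log F(e^{-t})=a\sum_{r\ge1}\ell_\pm\bigl((2r-1)t\bigr)
+b\sum_{r\ge1}\ell_-(2rt).
\end{equation}
The functions $\ell_\pm$ are positive, and they are decreasing and convex
because $\ell_\pm'(x)=-1/(e^x\pm1)$. Hence either of them satisfies
\begin{equation}
\label{riemann}
\int_{2t}^\infty\ell\ \le\ 2t\sum_{r\ge1}\ell(2rt)\ \le\
2t\sum_{r\ge1}\ell\bigl((2r-1)t\bigr)\ \le\ \int_0^\infty\ell.
\end{equation}
The first two inequalities hold by monotonicity. The third holds because the
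value of a convex function at the midpoint of $[(2r-2)t,2rt]$ is at most its
mean over this interval. Integrating
$\ell_\pm(x)=\sum_{j\ge1}(\mp1)^{j-1}e^{-jx}/j$ term by term, we find
$\int_0^\infty\ell_-=\pi^2/6$ and $\int_0^\infty\ell_+=\pi^2/12$.

By (\ref{logF}) and (\ref{riemann}), $t\log F(e^{-t})$ never exceeds the
constant
\begin{equation}
\label{A}
A=\frac a2\int_0^\infty\ell_\pm+\frac b2\int_0^\infty\ell_-=
\begin{cases}
\pi^2(a+b)/12&\text{for the sign }-,\\
\pi^2(a+2b)/24&\text{for the sign }+,
\end{cases}
\end{equation}
and tends to it as $t\to0$. By Theorem \ref{monotone}, Lemma \ref{secant}
applies and gives $\log f_n\sim2\sqrt{An}$. The four rows of (\ref{table})
yield the four assertions.
\end{proof}

Since $|w_g|\le r_g(X)\le c_g$ by definition, abundance follows.

\begin{cor}
Fix $e_\RR$. Put $\rho=\sqrt{(e_\CC-3e_\RR)/(4e_\CC)}$ if $e_\RR<0$, and
$\rho=\frac12$ otherwise. Then, as $g\to\infty$ \textup{(}through even values
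when $e_\RR=0$\textup{)},
$$
4\pi\rho\sqrt g+o(\sqrt g)=\log|w_g|\le\log r_g(X)\le\log c_g
=4\pi\sqrt g+o(\sqrt g).
$$
\end{cor}

\section{Concluding remarks}

\subsection{On the remainder}

The same proof gives an error term. Since
$\ell_+(x)\le\ell_-(x)\le\log(1+1/x)$, the two ends of (\ref{riemann}) differ
by $O(t\log(1/t))$ as $t\to0$. In the notation of Lemma \ref{secant}, this
gives $s\log F(e^{-s})=A+O(n^{-1/2}\log n)$, while $t/s=1+O(n^{-1/2})$. The
left side of (\ref{final}) is thus $A+O(n^{-1/2}\log n)$. As $v+u\le2\sqrt n$,
we obtain in each row of (\ref{table})
$$
0\le2\sqrt{An}-\log f_n=O\bigl(n^{1/4}\sqrt{\log n}\,\bigr).
$$

\subsection{On the factor $1/2$}

Formula (\ref{A}) shows why the growth rate does not depend on $e_\RR$ once
$e_\RR>0$. A factor $1+q^j$ carries half the weight of a factor $(1-q^j)^{-1}$,
because $\int\ell_+=\frac12\int\ell_-$. So only the combination $a+2b=e_\CC$
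matters, and $A$ is a quarter of its complex value.

\subsection{On other methods}

The upper bound in Lemma \ref{secant} is the textbook estimate for partitions,
see \cite[Chapter 14]{a}. The lower bound in Tauberian theorems of this kind is
commonly obtained as in the theory of large deviations (see \cite{bi} for the
connection). One chooses a window of indices, shows that the tails on both
sides are negligible, and lets the window shrink. Inequality (\ref{line}),
whose right side is the secant of $y=2\sqrt{Ax}$ through $x=u^2$ and $x=v^2$,
exploits the same strict concavity. It replaces these three steps by the
summation of one geometric series. We have not met this form of the argument
elsewhere.

The other well-known elementary route to logarithmic asymptotics is Erd\H os's
induction \cite{e}, recently extended in \cite{cs1,cs2}. It uses the recursion
$nf_n=\sum_{k=1}^n\beta_kf_{n-k}$, where $qF'/F=\sum\beta_kq^k$, and relies on
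$\beta_k\ge0$. For $e_\RR>0$ the product (\ref{shape}) has
$\beta_2=24-2e_\RR$, so that method does not apply directly when $e_\RR>12$.
Finally, the circle method gives far more precise results for large classes of
eta-quotients \cite{s,c}, at the price of modular transformations and contour
integration.

\end{document}
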